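# A Page formula for every energy shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kay has argued that a random pure equilibrium state of two weakly coupled systems, each with density of states proportional to $e^{\ell\epsilon}$, has entanglement entropy close to $\ell E/4$. His argument neglects the interaction and replaces both spectra by equally spaced ones. I remove both simplifications. The results are: (1) that for *every* subspace of a bipartite Hilbert space, the mean entanglement entropy lies between $\Sigma-1$ and $\Sigma+\log 2$, where $\Sigma$ is the expected value of the smaller of the two modular Hamiltonians, and that $\log 2$ is optimal; (2) that the remaining constant is given by a variational formula, with an explicit error bound, which proves a conjecture of Morampudi, Chandran and Laumann for symmetric cuts; (3) that for exponential densities of states the entropy can be found to accuracy $O(1/E)$, and contains a constant term absent from Kay's formula; (4) that the coefficient $1/4$ is stable under interactions small compared with the temperature, but can be changed by a bounded interaction.

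## 1 The energy shell puzzle

A convenient starting point is the rule of thumb due to Page [1]:

*The entanglement entropy of a random pure state is the entropy of the smaller part, to within one half.*

For a random unit vector in $\mathbb C^m\otimes\mathbb C^n$, with $1\ll m\le n$, the mean is close to $\log m-m/2n$. (Logarithms are natural and Boltzmann's constant is 1.)

A closed system in equilibrium, however, is confined to an energy shell, that is, to a subspace $\mathcal K\subset\mathcal H_A\otimes\mathcal H_B$ of some dimension $M$. Let $\rho$ be the projector onto $\mathcal K$ divided by $M$, let $\rho_A,\rho_B$ be its partial traces, and put $\langle O\rangle=\operatorname{tr}\rho O$. Write $S(\psi)$ for the entanglement entropy of a unit vector $\psi$, and $\bar S$ for its uniform average over $\mathcal K$. All Hilbert spaces will be finite dimensional.

If A is small, canonical typicality [2, 3] says that the reduced state $\psi_A$ is close to $\rho_A$. But which part is the smaller when A and B are comparable and can exchange energy?

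The question matters for Kay's matter-gravity entanglement hypothesis [4], on which the entropy of a black hole is an entanglement entropy of just this kind. Kay's answer [4, 5] is to move the levels of each part onto a lattice whose spacing is the width of the shell. The shell then becomes a direct sum of tensor products, or *blocks*, and each block has a smaller part of its own. Two difficulties remain:

- A true shell is generally not a sum of blocks, even without interaction. Nearby levels of A have overlapping but unequal sets of partners in B.
- With interaction, the shell need not contain any product vectors.

The elementary bounds
$$-\log(\operatorname{tr}\rho_A^2+\operatorname{tr}\rho_B^2)\le\bar S\le\min\{S^{\rm vN}(\rho_A),S^{\rm vN}(\rho_B)\}$$
do not settle the matter. In Kay's example the left side is $O(\log E)$, and the right side is about twice his answer.

The way out is to note that the modular Hamiltonians $K_A=-\log\rho_A$ and $K_B=-\log\rho_B$ act on different factors. They therefore commute, whatever $\rho$ may be, and we can define
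$$\Sigma=\langle\min(K_A,K_B)\rangle. \tag{1}$$
I shall prove that this is always the mean entanglement entropy, to within one.

## 2 The entropy of a long string in equilibrium with its atmosphere

In [4], A is a long string, B is its atmosphere of short strings, and $\ell$ is the string length. As there, I omit power-law prefactors from the densities of states. Precisely, let $H_A\ge0$ have levels $\epsilon_i$ whose counting function satisfies
$$N_A(\epsilon)=\frac{c_A}{\ell}e^{\ell\epsilon}\bigl(1+O(e^{-\kappa\epsilon})\bigr),\qquad\kappa>0. \tag{2}$$
Integration by parts then gives a constant $\xi_A$, sensitive to the low-lying levels, such that
$$\sum_{\epsilon_i\le\epsilon}e^{-\ell\epsilon_i}=c_A(\epsilon+\xi_A)+O(e^{-\kappa\epsilon}),\qquad 
\sum_{\epsilon_i\le\epsilon}\epsilon_ie^{-\ell\epsilon_i}=\tfrac12c_A\epsilon^2+O(1). \tag{3}$$
Assume the same of $H_B$, with levels $\epsilon'_j$ and constants $c_B,\xi_B$. To stay in finite dimensions, discard the levels of each part above $2E$.

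Put $H_0=H_A+H_B$ and $H=H_0+H_{\rm int}$. Let $\mathcal K$ be the spectral subspace of $H$ for $(E-\Delta,E]$, where $\Delta>0$ is fixed and $E\to\infty$. Let $P$ and $Q$ project onto $H_A\le E/2$ and $H_B\le E/2$. Let $\tau_A\propto Pe^{-\ell H_A}$ and $\tau_B\propto Qe^{-\ell H_B}$ be the corresponding normalized Gibbs states.

**Theorem 1.** *(a) If $H_{\rm int}=0$, then, with $z=1/\ell-\Delta/(e^{\ell\Delta}-1)$,*
$$\bar S=\frac\ell4\,(E-z-\xi_A-\xi_B)+\frac12\log(c_Ac_BE^2)+O(1/E). \tag{4}$$

*(b) If $H_{\rm int}=0$, then $\langle H_A\rangle=E/2+O(1)$, and there is an isometry $J_\psi$ from the range of $Q$ into the range of $1-P$ such that*
$$\mathbb E\,\bigl\|\psi_A-\tfrac12\tau_A-\tfrac12J_\psi\tau_BJ_\psi^*\bigr\|_1=O(E^{-1/2}).$$
*The same holds with A and B exchanged.*

*(c) Let $H_{\rm int}$ be any interaction with $\|e^{sH_0}H_{\rm int}e^{-sH_0}\|\le v$ for $0\le s\le\ell$, where $v<\Delta/2$ is fixed. Then*
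$$\bar S=\ell\,\langle\min(H_A,H_B)\rangle+O(\log E),\qquad 
\Bigl|\frac{\bar S}{\ell E}-\frac14\Bigr|\le C\ell v+o(1), \tag{5}$$
*with $C$ depending only on $\ell\Delta$. For either sign, there is such an interaction for which $\bar S/\ell E\to\frac14\bigl(1\pm\tanh(\ell v/2)\bigr)$.*

*In all cases, the probability that $|S(\psi)-\bar S|>e^{-\ell E/4}$ is doubly exponentially small in $E$.*

Part (a) confirms the terms $\ell E/4+\frac12\log(c_Ac_BE^2)$ found in [4, 5]. It also supplies a constant which the equally spaced model does not see. Part (b) gives "approximately thermal" a meaning in trace norm. Half the weight of the string's state is its own truncated Gibbs state, and the other half is a copy of the atmosphere's.

Part (c) says how weak the coupling has to be. To guarantee the factor $1/4$, it is not enough that the interaction be negligible beside $E$. It must be negligible beside the temperature $1/\ell$.

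The rest of the paper explains where Theorem 1 comes from.

## 3 Formulas for typical entanglement: old and new

Theorem 1 rests on a general result, Theorem 2 below, in which no Hamiltonian appears. I first recall the cases that were already understood.

### 3.1 Blocks and other special cases

For sums of blocks, Bianchi and Donà [6] computed the mean and variance of $S$ exactly. This covers Kay's equally spaced model. There the eigenvalues of his operator $\rho^{\rm modapprox}$ are the values of $e^{-\min(K_A,K_B)}$, and its entropy is $\Sigma$. The block approximation is still the basis of recent work on energy shells [7].

The idea of averaging a minimum is thus not new. It underlies the square-root corrections found for chaotic eigenstates by Murthy and Srednicki [8], and near holographic phase transitions in [9, 10, 11]. It appears as a limit theorem for random tensor networks in [12]. Morampudi, Chandran and Laumann [13] went beyond sums of blocks by summing planar diagrams, for a fixed pattern of allowed sectors whose dimensions grow in proportion.

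For arbitrary states, the closest precedent is the decoupling theorem of Berta, Cheng and Yao [14]. It yields an upper bound on $S^{\rm vN}(\rho_A)-\bar S$, and its converse concerns error exponents. I know of no earlier two-sided estimate of $\bar S$ with bounded error for all subspaces.

### 3.2 What happens when the subspace is arbitrary?

It costs nothing to let $\rho$ be any density operator. Let $X$ be a complex Gaussian vector with covariance $\rho$. Reweight its law by $\|X\|^2$ and put $\psi=X/\|X\|$. This is the Scrooge ensemble [15]. Its average state is $\rho$, and it is the uniform ensemble on $\mathcal K$ when $\rho$ is a normalized projector. Let $\bar S$ be its mean entanglement entropy, and put $D=|K_A-K_B|$.

**Theorem 2.** *For every bipartite density operator $\rho$,*
$$\Sigma-1\;\le\;\Sigma-\Bigl\langle\frac{D}{e^D-1}\Bigr\rangle\;\le\;\bar S\;\le\;\Sigma+\log2, \tag{6}$$
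*where the fraction is read as 1 at $D=0$. The upper bound holds for every ensemble of pure states with average $\rho$. The constant $\log2$ cannot be lowered, even for uniform ensembles on subspaces.*

*Moreover, draw $\psi$, and then an eigenvalue $\lambda$ of $\psi_A$ with probability $\lambda$. Then $-\log\lambda$ can be coupled to the outcome of a measurement of $\min(K_A,K_B)$ in $\rho$ so that their mean absolute difference is less than 6.*

The last statement extends the spectral content of Kay's Theorem 2 [4] to every subspace. Two further consequences are immediate:

- For any Hamiltonian, chaotic or not, the average entanglement of the eigenstates in a shell is at most $\Sigma+\log2$.
- The entanglement of assistance [16], which is the largest mean entanglement of an ensemble with average $\rho$, lies in $[\Sigma-1,\Sigma+\log2]$. This is a single-copy counterpart of the many-copy formula $\min\{S^{\rm vN}(\rho_A),S^{\rm vN}(\rho_B)\}$ of [17].

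For the proof, regard vectors as matrices with rows labelled by A and columns by B, so that $\psi_A=\psi\psi^*$. The upper bound comes from splitting a matrix into rows and columns, a device familiar from the noncommutative Khintchine inequality [18].

**Lemma 1.** *For every unit vector $\psi$ and all nonzero $\sigma_A,\sigma_B\ge0$,*
$$S(\psi)\le-\langle\psi|\log\max(\sigma_A,\sigma_B)|\psi\rangle+\log(\operatorname{tr}\sigma_A+\operatorname{tr}\sigma_B).$$

*Proof.* Work in eigenbases of $\sigma_A$ and $\sigma_B$, so that each row and each column of $\psi$ carries an eigenvalue. Merge these eigenvalues into one list $\mu_1\ge\mu_2\ge\cdots$, and erase the rows and columns in that order. Let $q_k$ be the squared norm erased at step $k$. An entry is erased when the larger of its two eigenvalues is reached, so the first term on the right is $-\sum q_k\log\mu_k$.

The entries erased in the first $k$ steps form a matrix of rank at most $k$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\psi\psi^*$, padded with zeros. The Eckart–Young theorem on best low-rank approximation gives $\sum_{j>k}\lambda_j\le\sum_{j>k}q_j$. Since $-\log\mu_k$ is nondecreasing,
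$$-\sum\lambda_k\log\mu_k\le-\sum q_k\log\mu_k .$$
Finally, $S(\psi)\le-\sum\lambda_k\log\mu_k+\log\sum\mu_k$, because relative entropy is nonnegative. ∎

For the lower bound, let $h(a,b)=(a\log a-b\log b)/(a-b)$, extended continuously to $a=b$. With $r=b/a$,
$$h(a,b)=\log a+\frac{r\log r}{r-1}\le\log a+\sqrt r, \tag{7}$$
since the logarithmic mean of $r$ and 1 is at least their geometric mean.

**Lemma 2.** *If $\sigma_A\ge\rho_A$ and $\sigma_B\ge\rho_B$, then $\bar S\ge-\langle h(\sigma_A,\sigma_B)\rangle$.*

*Proof.* Write $\rho=\sum_k|T_k\rangle\langle T_k|$ and $X=\sum_kg_kT_k$, with independent standard complex Gaussians $g_k$. Put $R=\|X\|^2$ and $S_G=-\mathbb E\operatorname{tr}XX^*\log XX^*$. We have $\mathbb ER=1$ and $\mathbb ER^2=1+\operatorname{tr}\rho^2$, so Jensen's inequality gives
$$0\le\bar S-S_G=\mathbb E\,R\log R\le\operatorname{tr}\rho^2. \tag{8}$$

For $t>0$, let $G=(t+XX^*)^{-1}$ and $G'=(t+X^*X)^{-1}$. Then
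$$\frac{\partial(X^*G)}{\partial\bar g_k}=(1-X^*GX)\,T_k^*G=t\,G'T_k^*G .$$
Gaussian integration by parts therefore gives the exact identity
$$\mathbb E\operatorname{tr}XX^*G=t\,\mathbb E\sum_k\operatorname{tr}T_k^*GT_kG'=t\,\mathbb E\,\langle G\otimes G'^{\,T}\rangle. \tag{9}$$

The map $(Y,Z)\mapsto Y^{-1}\otimes Z^{-1}$ is jointly operator convex on positive definite matrices, a fact due to Lieb and Ando [19]. Indeed, its second derivative along a line is congruent to $2(x^2\otimes1+x\otimes y+1\otimes y^2)\ge0$, for some Hermitian $x$ and $y$. The map is also decreasing in each argument. Since $\mathbb EXX^*=\rho_A$ and $\mathbb E(X^*X)^T=\rho_B$, Jensen's inequality yields
$$\mathbb E\operatorname{tr}\frac{XX^*}{t+XX^*}\ge\Bigl\langle\frac{t}{(t+\sigma_A)(t+\sigma_B)}\Bigr\rangle. \tag{10}$$

Subtract $1/(1+t)$ from both sides and integrate over $t>0$. The left side gives $S_G$, because
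$$-\lambda\log\lambda=\int_0^\infty\Bigl(\frac{\lambda}{t+\lambda}-\frac{\lambda}{t+1}\Bigr)dt .$$
By partial fractions, the right side gives $-\langle h(\sigma_A,\sigma_B)\rangle$. Now use (8). ∎

*Proof of Theorem 2.* Take $\sigma_A=\rho_A$ and $\sigma_B=\rho_B$. Averaging Lemma 1 over any ensemble gives the upper bound. Lemma 2 gives the lower bounds, since (7) implies $-h(\rho_A,\rho_B)=\min(K_A,K_B)-D/(e^D-1)$. The optimality of $\log2$ is shown in the Appendix.

For the last statement, let $K$ be the measurement outcome. Let $Y=-\log(R\lambda)$, taken under the reweighted Gaussian law, so that $Y$ has mean $S_G$. Let $\zeta,\zeta_1,\zeta_2$ be further independent variables with distribution function $1/(1+e^{-x})$, and put $\zeta'=\max(\zeta_1,\zeta_2)$. Multiplying (10) by $t=e^{-x}$ gives
$$\Pr(Y-\zeta\ge x)\ge\mathbb E\,(1+e^{x-K})^{-2}=\Pr(K-\zeta'\ge x).$$
Hence $Y-\zeta$ and $K-\zeta'$ can be coupled so that the first is always at least the second. As $\mathbb E\zeta=0$ and $\mathbb E\zeta'=1$, their mean distance is then $S_G-\Sigma+1\le1+\log2$.

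Next, $\mathbb E|\zeta|=\mathbb E|\zeta'|=2\log2$. The mean of $|Y+\log\lambda|$ is the Gaussian expectation $\mathbb ER|\log R|\le\mathbb E(1+R^2)/e\le3/e$. The triangle inequality gives a total of at most $1+5\log2+3/e<6$. ∎

For a subspace, the mean is also the typical value. When $\dim\mathcal H_A\ge3$, the Lipschitz constant of $S$ is $O(\log\dim\mathcal H_A)$, and Lévy's lemma gives [20]
$$\Pr\bigl(|S(\psi)-\bar S|>x\bigr)\le2\exp\bigl(-cMx^2/\log^2\dim\mathcal H_A\bigr) \tag{11}$$
with an absolute constant $c>0$.

### 3.3 Where between the two bounds does the entropy lie?

For large subspaces the gap in (6) can be closed. Put $f(u)=u-1-\log u$, and define
$$\Phi(t)=\inf_{U,V>0}\Bigl\{\frac{\langle U\otimes V\rangle}{t}+\operatorname{tr}f(U)+\operatorname{tr}f(V)\Bigr\},\qquad 
S_*=\int_0^\infty\Bigl(\Phi(t)-\frac1{1+t}\Bigr)dt-1,$$
where $U$ acts on $\mathcal H_A$ and $V$ on $\mathcal H_B$.

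Let $d$ be the least value of $\operatorname{rank}P+\operatorname{rank}Q$ over all pairs of projectors for which $(1-P)\otimes(1-Q)$ annihilates $\mathcal K$. Thus $d\le\min(\dim\mathcal H_A,\dim\mathcal H_B)$. For the uncoupled shell of Section 2, $d/M=O(e^{-\ell E/2})$.

**Theorem 3.** *For every subspace,*
$$|\bar S-S_*|\le\sqrt{d/M}\,\Bigl(3+\log\bigl(1+\sqrt{M/d}\bigr)\Bigr) \tag{12}$$
*and*
$$S_*\le\tfrac12\bigl(S^{\rm vN}(\rho_A)+S^{\rm vN}(\rho_B)\bigr)-\tfrac12 . \tag{13}$$
*If $\mathcal K$ is spanned by members of a product basis $\{|i\rangle\otimes|j\rangle\}$, as every uncoupled shell is, then also*
$$S_*\ge\Sigma-\tfrac12\langle e^{-D}\rangle . \tag{14}$$

The proof is in the Appendix. The stationarity conditions for $\Phi$ are the usual self-consistent equations of random matrix theory [13, 21], and dimension-free comparisons between Gaussian matrices and such equations are developed in [22]. What (12) adds is a bound for the entropy that holds however many scales the spectrum of $\rho_A$ spans.

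For uncoupled shells with $d/M\to0$, we now have $\Sigma-\frac12-o(1)\le\bar S\le\Sigma+\log2$. Page's case $m=n$ attains the lower end.

Morampudi, Chandran and Laumann [13], working with equal halves at large dimension, conjectured that the Page correction $S^{\rm vN}(\rho_A)-\bar S$ is at least $1/2$ under every constraint. In their limit $d/M\to0$. So (12) and (13) prove the conjecture whenever the two halves have equal entropy, in particular for all symmetric cuts. For an asymmetric cut, they prove it for the average of the two corrections.

### 3.4 The case of exponential densities of states

I now deduce Theorem 1, in units with $\ell=1$.

*Proof of (a).* The shell is spanned by the pairs $(i,j)$ with $E-\Delta<\epsilon_i+\epsilon'_j\le E$. Every such pair has $\epsilon_i\le E/2$ or $\epsilon_j'\le E/2$. Let $a_i,b_j$ be the eigenvalues of $\rho_A,\rho_B$. Put $w=1-e^{-\Delta}$, and write $\approx$ for equality up to a factor $1+O(e^{-\kappa E/2})$.

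For $\epsilon_i\le E/2$, (2) gives
$$Ma_i=N_B(E-\epsilon_i)-N_B(E-\Delta-\epsilon_i)\approx c_Bwe^{E-\epsilon_i},$$
and likewise for $b_j$. By (2) and (3), the number of pairs with both energies at most $E/2$ is
$$\sum_{E/2-\Delta<\epsilon_i\le E/2}\bigl[N_B(E/2)-N_B(E-\Delta-\epsilon_i)\bigr]\approx c_Ac_Be^E(w-\Delta e^{-\Delta})=c_Ac_Bwe^Ez .$$
Let $p$ be the fraction of pairs of this kind, and put $\Lambda=E+\xi_A+\xi_B-z$. Inclusion and exclusion gives
$$M\approx c_Ac_Bwe^E\Lambda,\qquad p\approx\frac z\Lambda,\qquad a_i\approx\frac{e^{-\epsilon_i}}{c_A\Lambda}\quad(\epsilon_i\le E/2). \tag{15}$$

Let $K'$ equal $K_A$ on the pairs with $\epsilon_i\le E/2$, and $K_B$ on the others. Subtracting the doubly counted pairs and using (3),
$$\begin{aligned}\langle K'\rangle&=-\sum_{\epsilon_i\le E/2}a_i\log a_i-\sum_{\epsilon'_j\le E/2}b_j\log b_j-p\bigl(E/2+\log\Lambda+O(1)\bigr)\\
&=\frac{E^2/4-zE/2}{\Lambda}+\log\Lambda+\tfrac12\log(c_Ac_B)+O(1/E).\end{aligned}$$
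On expansion this is the right side of (4). It remains to compare $\langle K'\rangle$ with $\bar S$.

Lemma 1, with $\sigma_A=P\rho_A$ and $\sigma_B=Q\rho_B$, gives $\bar S\le\langle K'\rangle+\log(1+p)$.

For the other direction, a pair with $\epsilon_i\le E/2$ has $Mb_j\le N_A(\epsilon_i+\Delta)$, so that $\sqrt{b_j/a_i}=O(e^{\epsilon_i-E/2})$. By (2) and (15),
$$\sum_{\epsilon_i\le E/2}a_ie^{\epsilon_i-E/2}=O(1/E).$$
The remaining pairs are treated symmetrically. Lemma 2 and (7) then give $\bar S\ge\langle K'\rangle-O(1/E)$. ∎

*Proof of (b).* By (3) and (15), the pairs with $\epsilon_i\le E/2$ contribute $E/8+O(1)$ to $\langle H_A\rangle$. The others, on which $\epsilon_i=E-\epsilon_j'+O(1)$, contribute $3E/8+O(1)$.

For the state, I apply the second-moment argument of [3] twice. Put $\psi_1=P\psi(1-Q)$ and $\psi_2=(1-P)\psi Q$. The remainder $P\psi Q$ has mean squared norm $p$, and $\psi_1\psi_2^*=0$. Therefore
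$$\mathbb E\|\psi_A-\psi_1\psi_1^*-\psi_2\psi_2^*\|_1\le2\sqrt p .$$
The fourth moments of the uniform measure give
$$\mathbb E\operatorname{tr}(\psi_1\psi_1^*)^2=\tfrac M{M+1}\bigl[\operatorname{tr}(\mathbb E\psi_1\psi_1^*)^2+\operatorname{tr}(\mathbb E\psi_1^*\psi_1)^2\bigr].$$
Also $\mathbb E\psi_1^*\psi_1\le N_A(E/2)/M$. The Cauchy–Schwarz inequality on the range of $P$ now yields
$$\mathbb E\|\psi_1\psi_1^*-\mathbb E\psi_1\psi_1^*\|_1\le N_A(E/2)/\sqrt M=O(E^{-1/2}).$$
By (15), $\|\mathbb E\psi_1\psi_1^*-\tau_A/2\|_1=O(1/E)$. In the same way, $\psi_2^*\psi_2$ is within mean distance $O(E^{-1/2})$ of $\tau_B/2$. Take $J_\psi$ from the polar decomposition of $\psi_2$. ∎

*Proof of (c).* By (2) and (3), the counting function of $H_0$ is $N_0(x)=c_Ac_Be^x(x+O(1))$ for $0\le x\le2E$. Since $\|H_{\rm int}\|\le v$, Weyl's inequality gives
$$M\ge N_0(E-v)-N_0(E-\Delta+v)\ge c'Ee^E$$
for some $c'>0$ and all large $E$.

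Put $\beta=1+1/E$. The operator $\Gamma(s)=e^{sH_0}e^{-sH}$ satisfies $\Gamma'=-e^{sH_0}H_{\rm int}e^{-sH_0}\Gamma$. Hence $\|\Gamma(\beta/2)\|\le e^{\beta v/2}$, and
$$\rho\le M^{-1}e^{\beta(E-H)}\le M^{-1}e^{\beta(E+v)}e^{-\beta H_0}.$$
Both $\operatorname{tr}e^{-\beta H_A}$ and $\operatorname{tr}e^{-\beta H_B}$ are $O(E)$. So $\rho_A\le C'e^{-\beta H_A}$ and $\rho_B\le C'e^{-\beta H_B}$, with $C'$ independent of $E$. Use these two majorants in Lemmas 1 and 2, and write $F=\min(H_A,H_B)$. This gives
$$\beta\langle F\rangle-O(1)\le\bar S\le\beta\langle F\rangle+O(\log E).$$
As $0\le\langle F\rangle\le(E+v)/2$, the first part of (5) follows.

For the second part, let $x$ be $E$ or $E-\Delta$, and let $\Pi_x$ project onto $H\le x$. A product eigenvector $\varphi$ of $H_0$ with eigenvalue $x-y\le x$ obeys $\|(H-x+y)\varphi\|\le v$. Thus
$$1-\langle\varphi|\Pi_x|\varphi\rangle\le\min(1,v^2/y^2).$$
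Among these $\varphi$, the limiting density of $y$ is $e^{-y}$. The left sides therefore sum to at most $(2v+o(1))N_0(x)$. The sum of $\langle\varphi|\Pi_x|\varphi\rangle$ over all the other product eigenvectors exceeds that sum by
$$\operatorname{tr}\Pi_x-N_0(x)\le(e^v-1+o(1))N_0(x).$$

The uncoupled shell has dimension asymptotic to $wN_0(E)$. It follows that the laws of $(H_A,H_B)$ in the coupled and uncoupled shells differ in total variation by at most $Cv+o(1)$, with $C$ depending only on $\Delta$. In both shells,
$$\langle(F-E/2)_+\rangle\le\tfrac12\langle|H_0-E|\rangle\le\tfrac12(\Delta+v).$$
In the uncoupled shell, $\langle F\rangle/E\to1/4$ by (a) and the first part of (5). This proves the second part.

Finally, take
$$H_{\rm int}=\mp v\operatorname{sgn}(F-\theta H_0),\qquad\theta=\tfrac14\bigl(1\pm\tanh(v/2)\bigr).$$
This commutes with $H_0$ and merely shifts the window for $H_0$ up or down by $v$. Counting as in (a), the limiting density of $F/E$ on $[0,\frac12]$ is proportional to $e^{\pm v}$ above $\theta$ and to $e^{\mp v}$ below it. Its mean is $\theta$, because $e^{\pm v}(\frac12-\theta)^2=e^{\mp v}\theta^2$. ∎

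The last sentence of Theorem 1 follows from (11), since $M\ge c'Ee^E$ and $\log\dim\mathcal H_A=O(E)$.

## Appendix: Details on $S_*$ and on the constant $\log 2$

**Proof of (12).** Keep the notation of Lemma 2, and put $L(t)=\mathbb E\log\det(1+XX^*/t)$. Integrating eigenvalue by eigenvalue gives
$$S_G=\int_0^\infty\Bigl(L(t)-\frac1{1+t}\Bigr)dt-1 .$$
I claim that
$$|L(t)-\Phi(t)|\le\min\Bigl\{d\log\Bigl(1+\frac1{td}\Bigr),\ \frac1{2Mt^2}\Bigr\}. \tag{16}$$
Integrating the first bound below $t=(dM)^{-1/2}$ and the second above it, and using (8), gives (12).

For the first bound, note that $L$ and $\Phi$ are both nonnegative. The matrix $X$ has rank at most $d$, so Jensen's inequality bounds $L$ as required. For $\Phi$, let $P,Q$ be the projectors defining $d$, and try $U=1-P+uP$ and $V=1-Q+uQ$ with $0<u\le1$. This gives $\Phi\le u/t+d\,f(u)$, whose minimum is $d\log(1+1/(td))$.

For the second bound I use the adaptive interpolation method of Barbier and Macris [23]. Put $\eta(V)=\sum T_kVT_k^*$ and $\eta^*(U)=\sum T_k^*UT_k$. For $Z\ge0$,
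$$\log\det(1+Z)=\min_{W>0}\{\operatorname{tr}WZ+\operatorname{tr}f(W)\}, \tag{17}$$
with the minimum at $W=(1+Z)^{-1}$. Minimizing over $U$ in the definition of $\Phi$ therefore gives
$$\Phi(t)=\inf_{W>0}\{\log\det(1+\eta(W)/t)+\operatorname{tr}f(W)\}. \tag{18}$$

For $s\ge0$ and matrices $\alpha,\omega\ge1$, define
$$\Psi=\mathbb E\log\det(\alpha+sX\omega^{-1}X^*)+\log\det\omega,$$
$$U=(\alpha+sX\omega^{-1}X^*)^{-1},\qquad V=(\omega+sX^*\alpha^{-1}X)^{-1}.$$
The gradients of $\Psi$ in $\alpha$ and $\omega$ are $\bar U=\mathbb EU$ and $\bar V=\mathbb EV$. The first equality in (9), applied to $\alpha^{-1/2}X\omega^{-1/2}$, gives
$$\partial_s\Psi=\mathbb E\operatorname{tr}U\eta(V)=\operatorname{tr}\bar U\eta(\bar V)+\delta,\qquad
\delta=\mathbb E\operatorname{tr}(U-\bar U)\,\eta(V-\bar V).$$

To bound $\delta$, first note that $0\le\alpha^{-1}-U\le1$. Hence
$$\mathbb E\|U-\bar U\|_2^2\le\mathbb E\operatorname{tr}(\alpha^{-1}-U)\le s .$$
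Next, $sVX^*\alpha^{-1}XV=V-V\omega V\le\frac14$. Differentiating $V$ then shows that $X\mapsto V$ is $\sqrt s$-Lipschitz in Hilbert–Schmidt norm. The real coordinates of $X$ in $\mathcal K$ are independent with variance $1/2M$. Let $(O_n)$ be an orthonormal basis of Hermitian matrices on $\mathcal H_A$. The Gaussian Poincaré inequality gives
$$\mathbb E\|\eta(V-\bar V)\|_2^2=\sum_n\operatorname{Var}\bigl(\operatorname{tr}\eta^*(O_n)V\bigr)\le\frac s{2M}\sum_n\|\eta^*(O_n)\|_2^2=\frac s{2M^2},$$
because the last sum is $\sum_{k,l}|\operatorname{tr}T_k^*T_l|^2=\operatorname{tr}\rho^2=1/M$. Thus $|\delta|\le s/M$.

Now solve
$$\frac{d\alpha}{ds}=-\eta(W),\qquad\frac{d\omega}{ds}=-\eta^*(\bar U)$$
backwards from $\alpha=\omega=1$ at $s=1/t$. Here $W$ is either a constant positive matrix or $(1+Z)^{-1}$, where $Z=\eta^*(\bar U)/t$. In either case the right sides are smooth, bounded and nonpositive. The solution therefore exists on $[0,1/t]$ and keeps $\alpha,\omega\ge1$.

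Along the solution, $d\Psi/ds=\delta-t\operatorname{tr}WZ$. Writing $[\,\cdot\,]$ for the average over $s\in[0,1/t]$, we obtain
$$L(t)=\log\det(1+\eta([W])/t)+\log\det(1+[Z])-[\operatorname{tr}WZ]+\varepsilon,\qquad|\varepsilon|\le\frac1{2Mt^2}.$$
For constant $W$, apply (17) and then optimize over $W$. By (18), this gives $L\le\Phi+1/(2Mt^2)$. For $W=(1+Z)^{-1}$, concavity of $\log\det$ and the equality case of (17) give
$$L-\varepsilon\ge\bigl[\log\det(1+\eta(W)/t)+\operatorname{tr}f(W)\bigr]\ge\Phi .$$
This proves (16). ∎

**Proof of (13) and (14).** For $a,b>0$, put
$$\phi_t(a,b)=\min_{u,u'>0}\{uu'/t+f(u)/a+f(u')/b\}.$$
Suppose $a\ge b$. At the minimum, $y=uu'/t$ satisfies $u=1-ay$ and $u'=1-by$. Hence $t=1/y-a-b+aby$, with $0<y<1/a$. Also $-t\,\partial_t\phi_t=y$, while $t\phi_t$ tends to 0 as $t\to0$ and to 1 as $t\to\infty$. Integrating by parts and changing variable to $y$ gives
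$$\int_0^\infty\Bigl(\phi_t(a,b)-\frac1{1+t}\Bigr)dt-1=-\log a-\frac b{2a}. \tag{19}$$

Let $u(a)$ be the common value of $u$ and $u'$ at the minimum for $\phi_t(a,a)$, and set $u(0)=1$. In the definition of $\Phi$, try $U=u(\rho_A)$ and $V=u(\rho_B)$, and use $U\otimes V\le\frac12(U^2\otimes1+1\otimes V^2)$. This gives
$$\Phi(t)\le\tfrac12\langle\phi_t(\rho_A,\rho_A)+\phi_t(\rho_B,\rho_B)\rangle,$$
and (19) turns it into (13).

If $\rho$ is diagonal in a product basis, with entries $p_{ij}$ and marginals $a_i,b_j$, then $\langle U\otimes V\rangle=\sum p_{ij}U_{ii}V_{jj}$. Since $f$ is convex and nonnegative,
$$\operatorname{tr}f(U)\ge\sum_if(U_{ii})\ge\sum_{p_{ij}>0}p_{ij}f(U_{ii})/a_i,$$
and likewise for $V$. Hence $\Phi(t)\ge\langle\phi_t(\rho_A,\rho_B)\rangle$, and (19) gives (14). ∎

**Optimality of $\log2$.** Fix $n$ and let the integer $r$ tend to infinity. Take spaces $\mathcal V_1,\dots,\mathcal V_{n+1}$ of dimensions $m_k=r^{n+k}$. Let $\mathcal H_A$ be the direct sum of those with odd index, and $\mathcal H_B$ of those with even index.

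For each $k\le n$, split both $\mathcal V_k$ and $\mathcal V_{k+1}$ into $r^{2k-1}$ orthogonal parts of equal dimension. Let $\mathcal K_k$ be the sum of the tensor products of corresponding parts. Each $\mathcal K_k$ has dimension $r^{2n+2}$ and maximally mixed marginals. Put $\mathcal K=\bigoplus_k\mathcal K_k$.

On $\mathcal K_k$, the operator $\max(\rho_A,\rho_B)$ equals $2/(nm_k)$, except that it equals $1/(nm_1)$ when $k=1$. So
$$\Sigma=\log n+\frac1n\sum_{k\le n}\log m_k-\Bigl(1-\frac1n\Bigr)\log2 .$$

The components $\psi_k\in\mathcal K_k$ of a random $\psi$ have squared norms with mean $1/n$ and vanishing variance. Their directions are uniform, and independent of each other and of the norms. The $k$th direction has Schmidt rank at most $m_k$. By the lower bound in (6), applied to $\mathcal K_k$ with $D=\log r$, its mean entropy is $\log m_k-o(1)$.

Project each $\psi_{k+1}$, in its factor $\mathcal V_{k+1}$, off the support of $\psi_k$ in that factor. On average this removes at most a fraction $1/r$ of its squared norm. By Fannes' continuity inequality, the entropies of the components and of their sum change in mean by $O(r^{-1/2}\log r)$.

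The projected components have mutually orthogonal supports in both A and B. The entropy of their sum is therefore the Shannon entropy of their weights plus the weighted mean of their entropies. Hence
$$\bar S=\log n+\frac1n\sum_{k\le n}\log m_k+o(1),$$
and $\bar S-\Sigma\to(1-1/n)\log2$. Since $n$ is arbitrary, $\log2$ cannot be lowered. ∎

## Afterword

Some questions have been left open. The best constant in the lower bound (6) lies between $1/2$ and $1$, and I have obtained $1/2$ only for large subspaces spanned by members of a product basis. The power-law prefactors of real string spectra were omitted from Theorem 1, although Theorems 2 and 3 apply to them unchanged.

Nor have I addressed the growth of entropy in time, which is the other concern of [4]. Theorem 2 does give a ceiling for it. Under any unitary evolution, the entanglement entropy averaged over a time interval is at most $\Sigma+\log2$, with $\Sigma$ computed from the time-averaged state. Whether a given matter-gravity Hamiltonian approaches that ceiling is a dynamical question which these methods do not answer.
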